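\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\zero}{\underline 0}
\newcommand{\one}{\underline 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tfix}{T_{\mathrm{fix}}}
\newcommand{\rmin}{\rho_{\min}}

\title{A short proof of the fixation time asymptotics for a\\
strongly beneficial allele in a structured population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
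Consider an allele with selection coefficient $\alpha\to\infty$ which
appears in one of finitely many colonies, migrates at rate $\mu$, and
is conditioned to fix. Greven, Pfaffelhuber, Pokalyuk and Wakolbinger
found the limit of its fixation time in units of $\log(\alpha)/\alpha$.
For $\mu$ of order $\alpha^\gamma$, $0\le\gamma\le1$, the limit is
$2+(1-\gamma)\Delta$, where $\Delta$ is the largest graph distance from
the founder colony. For $\mu=1/\log\alpha$ it is random and is given by
an epidemic on the colonies.

We give a short proof of this theorem which works forward in time and
applies It\^o's formula to a few explicit functions of the allele
frequencies. It needs no genealogies, time reversal or comparisons with
birth--death processes. It also shows that the limit is $2$ when
$\mu/\alpha\to\infty$, as conjectured by the same authors.

\medskip\noindent
\emph{AMS subject classifications:} Primary 92D15; secondary 60J60, 60H10.\\
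\emph{Keywords:} Interacting Wright--Fisher diffusions, selective sweep,
fixation time, Sellke construction.
\end{abstract}

\section{Introduction}

Our aim is to give a simple proof of the main theorem of \citet{GPPW}
on the duration of a selective sweep in a subdivided population. The
population lives on $d$ colonies, and the local frequencies of a
beneficial allele form a diffusion in $[0,1]^d$ driven by selection,
migration and resampling. The allele enters at frequency zero in one
colony and is conditioned to take over all of them. The theorem
describes how long this takes when selection is strong.

The duration of a sweep matters because it governs how much linked
neutral variation is lost \citep{MSH}. In a single colony it is about
$2\log(\alpha)/\alpha$. This is seen by cutting the sweep into phases of
exponential growth, fast logistic transition and exponential decay; see
\citet{KHL}, \citet{Barton} and \citet{EPW}. A recent analysis of the
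panmictic Moran model, with two further short phases at the ends, is due
to \citet{BHTW}. We use the same division into phases.

For structured populations, approximations of the fixation time were
proposed by \citet{Slatkin}, \citet{KM} and \citet{Hartfield}. The
rigorous asymptotics of \citet{GPPW} rest on a spatial version of the
ancestral selection graph of \citet{NK}. Those authors derive a duality
conditioned on fixation and a paintbox representation, reverse the graph
in equilibrium, and prove that the fixation time is close to that of a
marked particle system. They then analyse this system through a
concentration estimate and a series of comparisons with birth--death
processes.

Here we stay with the diffusion. The starting point is the observation
of \citet{Maruyama} that migration cancels in the dynamics of the
population-wide mean frequency; see also \citet{Nagylaki}. This lets us
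drop the conditioning after a negligible time, and it handles the first
and last phases for all migration rates at once. Lower bounds on the
spread come from one linear supermartingale, and upper bounds from one
estimate in logit coordinates. For the random limit we use the threshold
construction of epidemics due to \citet{Sellke}. We identify the
thresholds by a diffusion analogue of the fact that compensators,
evaluated at the jump times, are independent exponential variables
\citep{Meyer}. The exponential function used in this step is familiar
from the self-duality in \citet{AS}.

The statements below are those of \citet{GPPW}, except for the extension
to $\mu/\alpha\to\infty$. No result of their paper is used. Besides
standard stochastic calculus, we rely only on the well-posedness of the
unconditioned diffusion and, to construct the entrance laws, on its
classical moment duality.

\paragraph{Outline of the paper.}
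Section~\ref{S:model} contains the model, the description of the
entrance laws (Theorem~\ref{T1}) and the main result (Theorem~\ref{T2}).
In Section~\ref{S:cond} we reduce the problem to the unconditioned
diffusion (Proposition~\ref{P:key}) and prove Theorem~\ref{T1}.
Theorem~\ref{T2} is proved in Section~\ref{S:proof}.

\section{Model and main results}\label{S:model}

Fix $d\ge2$ and irreducible backward migration rates $b(i,j)\ge0$ on
$\{1,\dots,d\}$, with $b(i,i)=0$. Let $(\rho_i)$ be their equilibrium
distribution and $\rmin:=\min_i\rho_i$. The forward migration rates are
$a(i,j):=\rho_jb(j,i)/\rho_i$. For $x\in[0,1]^d$ put
\[
 (Bx)_i:=\sum_j b(i,j)(x_j-x_i),\qquad \bar x:=\sum_i\rho_ix_i .
\]
Given $\alpha,\mu>0$ and independent Brownian motions $W_i$, the
frequencies $X=(X_1,\dots,X_d)$ of the beneficial allele solve
\begin{equation}\label{SDE}
 dX_i=\big(\alpha X_i(1-X_i)+\mu(BX)_i\big)\,dt
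      +\sqrt{X_i(1-X_i)/\rho_i}\;dW_i .
\end{equation}
For each initial state $x\in[0,1]^d$ this system has a unique weak
solution, which is a Feller process \citep{SS}. We denote its law on
$C([0,\infty),[0,1]^d)$ by $\PP_x$. The states $\zero=(0,\dots,0)$ and
$\one=(1,\dots,1)$ are absorbing, and the fixation time is
\[
 \Tfix:=\inf\{t>0:X(t)=\one\}.
\]
The process conditioned on fixation lives on
$E:=[0,1]^d\setminus\{\zero\}$ and is given by
\begin{equation}\label{SDE*}
 dX_i=\big(\alpha X_i(1-X_i)\coth(\alpha\bar X)+\mu(BX)_i\big)\,dt
      +\sqrt{X_i(1-X_i)/\rho_i}\;dW_i .
\end{equation}

\begin{definition}[Entrance law]
An \emph{entrance law from $\zero$} is the law of an $E$-valued solution
$(X(t))_{t>0}$ of \eqref{SDE*} which tends to $\zero$ in probability as
$t\downarrow0$.
\end{definition}

\begin{theorem}[Entrance laws]\label{T1}
a) For $x\in E$, the system \eqref{SDE*} has a unique weak solution
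started in $x$. We denote its law by $\PP^*_x$.

\noindent
b) Let $\underline e_i$ be the $i$th unit vector. As $u\downarrow0$,
$\PP^*_{u\underline e_i}$ converges weakly to an entrance law
$\PP^i_{\zero}$. The laws $\PP^1_{\zero},\dots,\PP^d_{\zero}$ are
extremal, and every entrance law from $\zero$ is a convex combination of
them.
\end{theorem}

Under $\PP^\iota_{\zero}$ the sweep has its \emph{founder in colony
$\iota$}. We fix $\iota$ from now on.

\begin{remark}[Notation]
Asymptotic statements refer to $\alpha\to\infty$, with $\mu=\mu(\alpha)$
and with $b$ fixed. We write $\mu\in\Theta(f)$ if $\mu/f$ is bounded away
from $0$ and $\infty$, and \emph{whp} for ``with probability tending to
one''. A random variable is $o(f)$ if its ratio to $f$ tends to $0$ in
probability, and $O(f)$ if this ratio is tight. The letter $C$ denotes
positive constants which may change from line to line. Except in
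Section~\ref{S:T1}, they do not depend on $\alpha$. Inequalities are
asserted for large $\alpha$.
\end{remark}

\begin{definition}[Distances and an epidemic]\label{D:epi}
\mbox{}
\begin{enumerate}
\item Let $\Delta_{\iota j}$ be the distance from $\iota$ to $j$ in the
directed graph with edges $\{(k,l):a(k,l)>0\}$, and let
$\Delta_\iota:=\max_j\Delta_{\iota j}$.
\item In the epidemic $\mathcal J^\iota$, only colony $\iota$ is infected
at time $0$. Each colony becomes infectious exactly one time unit after
its infection, and remains so. An uninfected colony $j$ is infected at
rate $\sum_{k\text{ infectious}}\kappa(k,j)$, where
$\kappa(k,j):=2\rho_ka(k,j)$. Let $S_{\mathcal J^\iota}$ be the first time
at which all colonies are infectious.
\end{enumerate}
\end{definition}

\begin{theorem}[Fixation times]\label{T2}
Under $\PP^\iota_{\zero}$ the following hold as $\alpha\to\infty$.
\begin{enumerate}
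\item If $\liminf\mu/\alpha>0$, in particular if $\mu\in\Theta(\alpha)$,
then
\[
 \frac{\alpha}{\log\alpha}\,\Tfix\longrightarrow 2
 \quad\text{in probability.}
\]
\item If $\mu\in\Theta(\alpha^\gamma)$ for some $\gamma\in[0,1]$, then
\[
 \frac{\alpha}{\log\alpha}\,\Tfix\longrightarrow 2+(1-\gamma)\Delta_\iota
 \quad\text{in probability.}
\]
\item If $\mu=1/\log\alpha$, then
\[
 \frac{\alpha}{\log\alpha}\,\Tfix\longrightarrow 1+S_{\mathcal J^\iota}
 \quad\text{in distribution.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]
In \citet{GPPW}, the number $(1-\gamma)\Delta_\iota$ is called
$S_{\mathcal I^{\iota,\gamma}}$, and Case~1 is proved for
$\mu\in\Theta(\alpha)$. Its validity for $\mu/\alpha\to\infty$ is
conjectured in the discussion following their Theorem~2.
\end{remark}

\section{The conditioned diffusion}\label{S:cond}

\subsection{A key proposition}

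We abbreviate
\[
 L:=\log\alpha,\qquad K:=\sqrt L,\qquad \delta:=K/\alpha,\qquad
 m:=\mu/\alpha,
\]
and put $R_r:=\inf\{t:\bar X(t)\ge r\}$. We shall see that the level
$\delta$ is reached quickly and that the conditioning has almost no
effect afterwards. Let $Y$ be the \emph{unconditioned} diffusion with
time measured in units of $1/\alpha$,
\begin{equation}\label{SDEY}
 dY_i=\big(Y_i(1-Y_i)+m(BY)_i\big)\,dt
      +\sqrt{Y_i(1-Y_i)/(\alpha\rho_i)}\;dW_i ,
\end{equation}
where $Y(0)$ has the law of $X(R_\delta)$ under $\PP^\iota_{\zero}$. Thus
$\bar Y(0)=\delta$. Let $T:=\inf\{t:Y(t)=\one\}$.

\begin{proposition}[Removing the conditioning]\label{P:key}
a) The process $Y$ can be coupled with $(X,\PP^\iota_{\zero})$ so that
$\alpha\Tfix=T+o(L)$.

\noindent
b) If $mL^2\le1$, then whp
\begin{equation}\label{envelope}
 Y_j(t)\le\alpha^{-1}m^{\Delta_{\iota j}}\exp\big(t+2L^{3/4}\big)
 \qquad\text{for all $j$ and all } t\le L^2 .
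\end{equation}
\end{proposition}

\subsection{Conditioning as a change of measure}

Put $V(x):=\sum_i\rho_ix_i(1-x_i)$. Since $\sum_i\rho_i(Bx)_i=0$, the mean
frequency $\bar X$ has, under $\PP_x$, drift $\alpha V(X)$ and quadratic
variation $V(X)\,dt$. Hence $e^{-2\alpha\bar X}$ is a martingale, and so
is $h(X)$, where
\[
 h(x):=\frac{1-e^{-2\alpha\bar x}}{1-e^{-2\alpha}}\in[0,1].
\]
We have $\bar x^2\le\sum_i\rho_ix_i^2\le\bar x^2/\rmin$, and the same holds
for $\one-x$. Therefore
\begin{equation}\label{V}
 z\,(1-z/\rmin)\le V(x)\le z(1-z)=\bar x(1-\bar x),
 \qquad z:=\min(\bar x,1-\bar x).
\end{equation}

\begin{lemma}[The $h$-transform]\label{L:h}
Let $x\in E$. The unique weak solution of \eqref{SDE*} started in $x$ has
the law $\PP_x^*$ with density $\lim_{t\to\infty}h(X(t))/h(x)$ with respect
to $\PP_x$. Moreover,
\begin{equation}\label{three}
 \PP^*_x\le\frac{\PP_x}{h(x)},\qquad
 d_{\mathrm{TV}}(\PP_x^*,\PP_x)\le e^{-2\alpha\bar x},\qquad
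 \EE^*_x[R_r]\le2r\quad\text{for }r\le\rmin/2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $\PP^*_x$ by this density. It gives no mass to paths that hit
$\zero$. By Girsanov's theorem, the drift of $X_i$ increases by
\[
 \rho_i^{-1}X_i(1-X_i)\,\partial_i\log h(X)
 =\alpha X_i(1-X_i)\big(\coth(\alpha\bar X)-1\big),
\]
so $\PP^*_x$ solves \eqref{SDE*}. Conversely, stop any solution of
\eqref{SDE*} when $\bar X\le1/n$. Until then the additional drift is a
bounded multiple of the diffusion coefficient, so Girsanov's theorem and
uniqueness for \eqref{SDE} determine the stopped law. Letting
$n\to\infty$ gives uniqueness.

The first bound in \eqref{three} holds because $h\le1$. For any event $A$
it gives $\PP^*_x(A)-\PP_x(A)\le1-h(x)\le e^{-2\alpha\bar x}$, which is the
second. Finally, by \eqref{V} and $\coth y\ge1/y$, the drift
$\alpha V(X)\coth(\alpha\bar X)$ of $\bar X$ under $\PP^*_x$ is at least
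$1/2$ before $R_r$. Optional stopping gives the third bound.
\end{proof}

\subsection{Proof of Proposition \ref{P:key}}

a) Apply the last bound in \eqref{three} from time $s>0$ on and let
$s\downarrow0$. This gives $\EE^\iota_{\zero}[\alpha R_\delta]\le2K$, so
$\alpha R_\delta\le L^{3/4}$ whp. By the strong Markov property and the
second bound in \eqref{three}, we can couple the processes so that
$Y(t)=X(R_\delta+t/\alpha)$ for all $t\ge0$, with probability at least
$1-e^{-2K}$. On this event $\alpha\Tfix=\alpha R_\delta+T$.

b) Put $\theta:=1/(mL^2)\ge1$ and
$U(x):=\sum_j\rho_j\theta^{\Delta_{\iota j}}x_j$. Recall that
$\rho_jb(j,k)=\rho_ka(k,j)$, and note that
$\Delta_{\iota j}\le\Delta_{\iota k}+1$ if $a(k,j)>0$. Under $\PP_x$, the
drift of $U(X)$ is therefore at most
\[
 \alpha U(X)+\mu\sum_k\rho_kX_k\sum_ja(k,j)\theta^{\Delta_{\iota j}}
 \le(\alpha+C\mu\theta)U(X)=\alpha(1+CL^{-2})U(X).
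\]
So $e^{-\alpha(1+CL^{-2})t}U(X(t))$ is a nonnegative supermartingale. Let
$A$ be the event that it ever exceeds $\delta$. The maximal inequality and
\eqref{three} give
\[
 \PP^*_{u\underline e_\iota}(A)
 \le\frac{\rho_\iota u/\delta}{1-e^{-2\alpha\rho_\iota u}}
 \xrightarrow{u\downarrow0}\frac1{2K}.
\]
As $A$ is open in path space, $\PP^\iota_{\zero}(A)\le1/(2K)$. Outside $A$,
and if $\alpha R_\delta\le L^{3/4}$, we have for $t\le L^2$
\[
 X_j(R_\delta+t/\alpha)\le C\delta\,(mL^2)^{\Delta_{\iota j}}e^{t+L^{3/4}}.
\]
Since $CKL^{2d}\le e^{L^{3/4}}$, the coupling from a) yields
\eqref{envelope}.\qed

\subsection{Proof of Theorem \ref{T1}}\label{S:T1}

In this subsection $\alpha$ and $\mu$ are fixed. Part a) is contained in
Lemma~\ref{L:h}. For b) we use the classical moment duality
(\citealp{SU}; see also \citealp{AS}):
\[
 \EE_x\big[(\one-X(t))^k\big]=\EE\big[(\one-x)^{N(t)}\,\big|\,N(0)=k\big],
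 \qquad k\in\mathbb N_0^d,\quad y^k:=\textstyle\prod_iy_i^{k_i}.
\]
Here $N$ counts particles which split in two at rate $\alpha$, jump from
$i$ to $j$ at rate $\mu b(i,j)$, and coalesce at rate $1/\rho_i$ per pair
in colony $i$. In particular $\EE|N(t)|\le|k|e^{\alpha t}$, where
$|k|:=\sum_ik_i$.

Let $t>0$ and let $f$ be a polynomial. The entire function $fh$ has an
expansion $\sum_kc_k(\one-x)^k$ with $\sum_k|k||c_k|<\infty$. By duality,
so does $g(x):=\EE_x[(fh)(X(t))]$. Thus $g$ is $C^1$ on $[0,1]^d$, and
$g(\zero)=0$. With $\pi_i(x):=\rho_ix_i/\bar x$, Taylor's formula gives, as
$x\to\zero$,
\begin{equation}\label{taylor}
 \EE^*_x[f(X(t))]=\frac{g(x)}{h(x)}=\sum_i\pi_i(x)\,\nu^i_t(f)+o(1),
 \qquad \nu^i_t(f):=\frac{\partial_ig(\zero)}{\partial_ih(\zero)} .
\end{equation}
Taking $x=u\underline e_i$ shows that $\nu^i_t$ is a probability measure on
$[0,1]^d$, namely the weak limit of the law of $X(t)$ under
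$\PP^*_{u\underline e_i}$. By uniform approximation, the asymptotic formula
in \eqref{taylor} extends to all continuous $f$. Under $\PP^*_x$ the
process $1/h(X)$ is a supermartingale. Together with \eqref{three}, this
gives for small $r$ and all $x\in E$
\[
 \PP^*_x\big(\bar X(t)\le r^2\big)
 \le\frac{2r}{t}+\frac{1-e^{-2\alpha r^2}}{1-e^{-2\alpha r}} .
\]
The right side vanishes as $r\downarrow0$, so $\nu^i_t(E)=1$.

Since $\coth y\le1+1/y$, the coefficients of \eqref{SDE*} are bounded on
$E$. Hence the laws $\PP^*_{u\underline e_i}$ are tight. The map
$x\mapsto\PP^*_x$ is weakly continuous on $E$, by Lemma~\ref{L:h} and the
Feller property. So under any limit point as $u\downarrow0$ we have
$X(0)=\zero$, and $X(t+\cdot)$ has the law $\int\nu^i_t(dx)\,\PP^*_x$ for
every $t>0$. The limit point is therefore unique, and it is an entrance
law $\PP^i_{\zero}$.

Now take any entrance law. By the Markov property and \eqref{taylor},
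\[
 \EE[f(X(s+t))]=\sum_i\EE[\pi_i(X(s))]\,\nu^i_t(f)+o(1)
 \qquad\text{as }s\downarrow0 .
\]
Along a sequence on which $\EE[\pi_i(X(s))]\to p_i$ for all $i$, we find
that $X(t)$ has the law $\sum_ip_i\nu^i_t$ for every $t>0$. The entrance
law thus equals $\sum_ip_i\PP^i_{\zero}$.

Finally, let $j\ne i$ and $t\le1$. Under $\PP_{u\underline e_i}$ the drift
of $X_j$ is at most $C\bar X$, and $\bar X(t)$ has mean at most
$ue^{\alpha t}$. So $\EE_{u\underline e_i}[X_j(t)]\le Cut$. As
$\pi_j(x)h(x)\le Cx_j$, it follows that
$\EE^*_{u\underline e_i}[\pi_j(X(t))]\le Ct$, and hence
$\nu^i_t(\pi_j)\le Ct$. The weights above are therefore determined by
$p_j=\lim_{t\downarrow0}\EE[\pi_j(X(t))]$. Their uniqueness implies that
each $\PP^i_{\zero}$ is extremal.\qed

\section{Proof of Theorem \ref{T2}}\label{S:proof}

By Proposition~\ref{P:key}, it suffices to find the limit of $T/L$ for the
process $Y$ in \eqref{SDEY}. Put
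\[
 \eps:=L^{-1/4},\qquad \psi(z):=\log\frac z{1-z},\qquad
 \tau(r):=\inf\{t:\bar Y(t)\ge r\}.
\]
On the present time scale, $\bar Y$ has drift $V(Y)$ and quadratic
variation $\alpha^{-1}V(Y)\,dt$, and $e^{-2\alpha\bar Y}$ is a martingale.

\subsection{Heuristics}

A frequency between $\delta$ and $1-\delta$ hardly feels resampling. If it
grows logistically, its logit $\psi$ moves at unit speed. The mean
frequency does grow in this way while it is close to $0$ or $1$, and each
of these two phases takes time $L$. What remains is the phase from
$\tau(\eps)$ to $\tau(1-\eps)$. It is short if migration is fast, because
the colonies then have similar frequencies. In Case~2, a colony in which
the allele is common lifts its neighbours to frequency $m$, so each edge
costs $\log(1/m)\approx(1-\gamma)L$. In Case~3, a colony takes off when
its accumulated immigration reaches a random threshold. The next
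subsection makes these statements precise.

\subsection{Some lemmas}

\begin{lemma}[Logistic growth]\label{L:logit}
Let $Z$ be $\bar Y$ or one of the $Y_j$, and let $\beta$ be its drift. Let
$s$ be a stopping time, $q\le1-\delta$ a level, and
$\tau:=\inf\{t\ge s:Z(t)\ge q\}$. Put
$I:=\{z:\psi(Z(s))-2\le\psi(z)\le\psi(q)\}$. The following hold on the
event $\{s<\infty,\ \delta\le Z(s)\le q\}$.

\noindent
a) If $\beta\ge(1-C\eps)Z(1-Z)$ whenever $Z\in I$, then
\[
 \tau-s\le\psi(q)-\psi(Z(s))+o(L).
\]
b) If in addition $\beta\le(1+C\eps)Z(1-Z)$ whenever $Z\in I$, then
equality holds.
\end{lemma}

\begin{proof}
By \eqref{V}, $d\langle Z\rangle\le C\alpha^{-1}Z(1-Z)\,dt$ for each choice
of $Z$. On $I$ we have $z(1-z)\ge\delta/C$ and
$|\psi''|\le(\psi')^2=(z(1-z))^{-2}$. Until $Z$ leaves $I$, the It\^o
correction of $\psi(Z)$ and the quadratic variation of its martingale part
$M$ thus grow at rate at most $C/(\alpha\delta)=C\eps^2$. We start $M$ in
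$0$ at time $s$. The maximal inequality for the supermartingales
$\exp(\pm M/\eps-\langle M\rangle/(2\eps^2))$ shows that
$|M|\le1+\langle M\rangle/(2\eps)$ at all times, with probability at least
$1-2e^{-1/\eps}$. On this event, until $Z$ leaves $I$,
\[
 \Big|\psi(Z(t))-\psi(Z(s))-\int_s^t\frac{\beta}{Z(1-Z)}\,du\Big|
 \le1+C\eps(t-s).
\]
Under the assumption of a), $\psi(Z(t))-\psi(Z(s))\ge(1-C\eps)(t-s)-1$
until then. So $Z$ leaves $I$ in finite time, and does so at $q$. Take
$t=\tau$ and use $\psi(q)-\psi(Z(s))\le2L$ to obtain a) and b).
\end{proof}

\begin{lemma}[First and last phase]\label{L:ends}
For arbitrary $\mu$ we have $\tau(\eps)=L+o(L)$. If $\tau(1-\eps)<\infty$
whp, then
\begin{equation}\label{last}
 T=\tau(1-\eps)+L+o(L).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{V}, Lemma~\ref{L:logit} b) applies to $\bar Y$ with
$(s,q)=(0,\eps)$ and with $(s,q)=(\tau(1-\eps),1-\delta)$. In both cases
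$\psi(q)-\psi(\bar Y(s))=L+o(L)$. It remains to show that
$T-\tau(1-\delta)=o(L)$.

Consider $Z:=1-\bar Y$ from time $\tau(1-\delta)$ on, when it equals
$\delta$. As $e^{2\alpha Z}$ is a martingale, $Z$ reaches $2\delta$ with
probability at most $e^{-2K}$. While $0<Z<2\delta$, we have $V(Y)\ge Z/2$
by \eqref{V}, so the drift of $\sqrt Z$ is at most
\[
 -\frac{V(Y)}{8\alpha Z^{3/2}}\le-\frac1{16\alpha\sqrt{2\delta}} .
\]
Hence the exit time of $Z$ from $(0,2\delta)$ has mean at most
$C\alpha\delta=CK=o(L)$.
\end{proof}

\begin{lemma}[Fast migration]\label{L:fast}
If $\liminf m>0$, then $\tau(1-\eps)-\tau(\eps)=o(L)$.
\end{lemma}

\begin{proof}
Since $\bar Y\in[0,1]$ has drift $V(Y)$, we have
$\EE\int_0^\infty V(Y)\,dt\le1$. Let
$D(y):=\sum_i\rho_i(y_i-\bar y)^2=\bar y(1-\bar y)-V(y)$. Stationarity of
$\rho$ and irreducibility give
\[
 2\sum_i\rho_iy_i(By)_i=-\sum_{i,j}\rho_ib(i,j)(y_i-y_j)^2\le-D(y)/C .
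\]
So the process $\sum_i\rho_iY_i^2\in[0,1]$ has drift at most
$CV(Y)-mD(Y)/C$. It follows that $\EE\int_0^\infty D(Y)\,dt\le C/m$, and
therefore
\[
 \EE\int_0^\infty\bar Y(1-\bar Y)\,dt\le1+C/m .
\]
The martingale $e^{-2\alpha\bar Y}$ shows that $\bar Y$ falls to $\eps/2$
after $\tau(\eps)$ with probability at most $e^{-\alpha\eps}$. If it does
not, the last integrand is at least $\eps/4$ between $\tau(\eps)$ and
$\tau(1-\eps)$. Thus $\tau(1-\eps)-\tau(\eps)=O(1/\eps)=o(L)$.
\end{proof}

For slow migration we follow the colonies one at a time. The drift
$\beta_j$ of $Y_j$ satisfies
\begin{equation}\label{drift}
 Y_j(1-Y_j)-CmY_j\le\beta_j\le Y_j(1-Y_j)+Cm .
\end{equation}
Let $\tau_j:=\inf\{t:Y_j(t)\ge1-L^{-3}\}$.

\begin{lemma}[Slow migration]\label{L:slow}
Assume that $\mu\ge1/L$ and $m\le\alpha^{-c}$ for some $c>0$.

\noindent
a) Whp, $Y_j(0)<\delta$ for $j\ne\iota$, and
$\delta\le Y_\iota(0)\le\delta/\rho_\iota$.

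\noindent
b) Whp, $Y_j\ge1-L^{-2}$ on $[\tau_j,\tau_j+L^2]$ for every $j$ with
$\tau_j<\infty$.

\noindent
c) Whp, $\tau(1-\eps)\le\max_j\tau_j<L^2$. Moreover,
\begin{equation}\label{upper}
 \max_j\tau_j\le L+\Delta_\iota\log(1/m)+O(K/\mu)+o(L).
\end{equation}
\end{lemma}

\begin{proof}
a) This follows from \eqref{envelope} at $t=0$ and from
$\bar Y(0)=\delta$.

b) By \eqref{drift}, $1-Y_j(\tau_j+t)+Cm(L^2-t)$ is a nonnegative
supermartingale for $0\le t\le L^2$. It exceeds $L^{-2}$ with probability
at most $L^2(L^{-3}+CmL^2)\to0$.

c) By \eqref{drift} and $mL^3\le\eps$, Lemma~\ref{L:logit} a) applies to
each $Y_j$ with $q=1-L^{-3}$. With a), it gives $\tau_\iota\le L+o(L)$.

Now suppose that $a(k,j)>0$, i.e.\ $b(j,k)>0$, and that $\tau_k<\infty$
whp. Put $p:=\max(\delta,m)$ and
\[
 s:=\inf\{t\ge\tau_k:\ Y_j(t)\ge p\ \text{ or }\ Y_k(t)\le1/2\}.
\]
On $[\tau_k,s)$ we have
$\beta_j\ge Y_j(1-p-Cm)+mb(j,k)/2\ge mb(j,k)/2$. By optional stopping,
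\[
 \EE[s-\tau_k;\ \tau_k<\infty]\le Cp/m=C\max(K/\mu,1)\le CL^{3/2}.
\]
Hence $s<\tau_k+L^2$ whp, and b) shows that $Y_j(s)\ge p$ whp. Either
$\tau_j\le s$, or Lemma~\ref{L:logit} a) gives
$\tau_j\le s+\log(1/p)+o(L)$. Since $p\ge m$, in both cases
\[
 \tau_j\le\tau_k+\log(1/m)+O(K/\mu)+o(L).
\]
Iterating along shortest paths from $\iota$ proves \eqref{upper}. Its right
side is $O(L^{3/2})$, so $\max_j\tau_j<L^2$ whp. By b), all colonies then
have frequency at least $1-\eps$ at time $\max_j\tau_j$.
\end{proof}

The last two lemmas concern Case~3. Put
$\sigma_j:=L^2\wedge\inf\{t:Y_j(t)\ge\delta\}$. By Lemma~\ref{L:slow}, whp
$\sigma_\iota=0$ and $Y_j(\sigma_j)=\delta$ for all $j\ne\iota$. The scaled
net immigration into colony $j$, stopped at $\sigma_j$, is
\begin{equation}\label{Lambda}
 \Lambda_j(t):=2\mu\rho_j\int_0^{t\wedge\sigma_j}(BY)_j\,du
 =\mu\sum_k\kappa(k,j)\int_0^{t\wedge\sigma_j}(Y_k-Y_j)\,du .
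\end{equation}

\begin{lemma}[Exponential thresholds]\label{L:exp}
If $\mu=1/L$, then $(\Lambda_j(\sigma_j))_{j\ne\iota}$ converges in
distribution to a vector of independent standard exponential variables.
\end{lemma}

\begin{proof}
Let $j\ne\iota$ and $\xi_j(t):=\exp(-2\alpha\rho_jY_j(t\wedge\sigma_j))$. In
It\^o's formula for $\xi_j$, selection and resampling cancel, and the
finite variation part of $d\xi_j$ is $-\xi_j\,d\Lambda_j$. Fix
$\lambda_j\ge0$ and put
\[
 \Phi_j:=e^{-\lambda_j\Lambda_j}\,(1+\lambda_j-\lambda_j\xi_j).
\]
Then
\[
 d\Phi_j=-\lambda_j(1+\lambda_j)\,e^{-\lambda_j\Lambda_j}(1-\xi_j)\,d\Lambda_j
 +dM_j ,
\]
where $M_j$ is a stochastic integral with respect to $W_j$. The $M_j$ are
thus orthogonal. Since $Y_j<\delta$ before $\sigma_j\le L^2$, we have
$\Lambda_j\ge-C\delta L\to0$, so the $\Phi_j$ are uniformly bounded. Also
$|d\Lambda_j|\le(C/L)\,dt$ and $1-\xi_j\le2\alpha Y_j$ before $\sigma_j$.
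The product rule gives
\[
 \Big|\EE\prod_{j\ne\iota}\Phi_j(L^2)-\EE\prod_{j\ne\iota}\Phi_j(0)\Big|
 \le\frac{C\alpha}L\sum_{j\ne\iota}\EE\int_0^{\sigma_j}Y_j\,dt .
\]
Before $\sigma_j$ we have $\beta_j\ge Y_j/2$ by \eqref{drift}, so each
expectation on the right is at most $2\delta$. The right side is therefore
at most $CK/L\to0$.

By \eqref{envelope}, $\alpha Y_j(0)\to0$ and hence $\Phi_j(0)\to1$ in
probability. At the other end, $\xi_j(L^2)=e^{-2\rho_jK}\to0$ whp. We
conclude that
\[
 \EE\exp\Big(-\sum_{j\ne\iota}\lambda_j\Lambda_j(\sigma_j)\Big)
 \longrightarrow\prod_{j\ne\iota}\frac1{1+\lambda_j}.
\]
As $\Lambda_j\ge-C\delta L\to0$, the continuity theorem for Laplace
transforms applies.
\end{proof}

\begin{lemma}[Sellke's construction]\label{L:sellke}
Given $\eta_j>0$ for $j\ne\iota$, the system
\begin{equation}\label{sellke}
 s_\iota=0,\qquad
 \sum_k\kappa(k,j)\,(s_j-s_k-1)^+=\eta_j\quad(j\ne\iota)
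\end{equation}
has exactly one solution $s\in[0,\infty)^d$. If the $\eta_j$ are
independent standard exponential variables, then $1+\max_js_j$ has the law
of $S_{\mathcal J^\iota}$.
\end{lemma}

\begin{proof}
Run the epidemic of Definition~\ref{D:epi} with the following rule: colony
$j$ is infected when the time integral of its infection rate reaches
$\eta_j$. By irreducibility all infection times $s_j$ are finite, and they
solve \eqref{sellke}. For independent standard exponential thresholds,
lack of memory shows that this process is $\mathcal J^\iota$.

Suppose that $s'\ne s$ is another solution. Among the $j$ with
$s_j\ne s_j'$, choose one which minimises $s_j\wedge s'_j$; say
$s_j<s'_j$. Then $s'_k=s_k$ whenever $s_k<s_j$. Each positive term in the
$j$th equation thus increases strictly when $s$ is replaced by $s'$. There
is such a term because $\eta_j>0$, and this is a contradiction.
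\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\noindent\textbf{1. Case $\liminf\mu/\alpha>0$.}
Lemmas~\ref{L:ends} and~\ref{L:fast} give $T=2L+o(L)$. This also settles
Case~2 for $\gamma=1$.

\medskip
In the remaining cases Lemma~\ref{L:slow} applies. In particular
$\tau(1-\eps)<L^2$ whp, so \eqref{last} holds and we only have to determine
$\tau(1-\eps)$. Note that
\begin{equation}\label{half}
 Y_j(\tau(1-\eps))\ge1-\eps/\rho_j\ge1/2\qquad\text{for all }j .
\end{equation}

\noindent\textbf{2. Case $\mu\in\Theta(\alpha^\gamma)$, $0\le\gamma<1$.}
Here $K/\mu=o(L)$ and $\log(1/m)=(1-\gamma)L+O(1)$. Lemma~\ref{L:slow} c)
gives
\[
 \tau(1-\eps)\le L+(1-\gamma)\Delta_\iota L+o(L).
\]
For a colony $j$ with $\Delta_{\iota j}=\Delta_\iota$, \eqref{half} and
\eqref{envelope} give the reverse inequality. By \eqref{last},
$T/L\to2+(1-\gamma)\Delta_\iota$ in probability.

\medskip
\noindent\textbf{3. Case $\mu=1/L$.}
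Now $m\le\eps\delta$. By \eqref{drift}, Lemma~\ref{L:logit} b) applies to
$Y_k$ with $s=\sigma_k$, both for $q=L^{-3}$ and for $q=1-L^{-3}$. So $Y_k$
first reaches each of these two levels at time $\sigma_k+L+o(L)$. Together
with \eqref{half} and Lemma~\ref{L:slow} c), this shows that
$\tau(1-\eps)=\max_k\sigma_k+L+o(L)$. Writing $s_k^\alpha:=\sigma_k/L$, we
obtain from \eqref{last}
\begin{equation}\label{Tsigma}
 T/L=2+\max_ks^\alpha_k+o(1).
\end{equation}
Moreover, $Y_k\le L^{-3}$ before the first of the two hitting times, and
whp $Y_k\ge1-L^{-2}$ from the second until time $L^2$, by
Lemma~\ref{L:slow} b). Hence
\[
 \sup_{t\le L^2}\Big|\int_0^tY_k\,du-(t-\sigma_k-L)^+\Big|=o(L).
\]
Insert this into \eqref{Lambda} and use
$\int_0^{\sigma_j}Y_j\,du\le\delta L^2$. The result is
\begin{equation}\label{approx}
 \sum_k\kappa(k,j)\,(s^\alpha_j-s^\alpha_k-1)^+=\Lambda_j(\sigma_j)+o(1),
 \qquad j\ne\iota .
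\end{equation}
By Lemma~\ref{L:exp} the right side is tight, so
$s_j^\alpha\le s_k^\alpha+O(1)$ whenever $a(k,j)>0$. Since $s^\alpha_\iota=0$
whp, the vector $s^\alpha$ is tight. By \eqref{approx} and
Lemma~\ref{L:exp}, every weak limit point $(s,\eta)$ of
$\big(s^\alpha,(\Lambda_j(\sigma_j))_{j\ne\iota}\big)$ solves
\eqref{sellke}, with independent standard exponential $\eta_j$.
Lemma~\ref{L:sellke} now shows that $1+\max_ks^\alpha_k$ converges in
distribution to $S_{\mathcal J^\iota}$. By \eqref{Tsigma}, $T/L$ converges
in distribution to $1+S_{\mathcal J^\iota}$.

\medskip
In all three cases, Proposition~\ref{P:key} a) transfers the limit from
$T/L$ to $\alpha\Tfix/\log\alpha$.\qed

\end{document}
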